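\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathscr{E}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPE}{{\PP(\cE)}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\begin{document}

\title{An Explicit Extra Syzygy of 5-gonal Canonical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

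\begin{abstract}
We give a short proof of Bopp's theorem that a $5$-gonal canonical curve of odd
genus $g\geq 13$ or even genus $g\geq 28$ has more linear syzygies of order
$\lceil\frac{g-1}{2}\rceil$ than its scroll. The proof writes down a Koszul
cycle, and it applies directly to every such curve in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the linear strand of a canonical curve $C\subset\PP^{g-1}$ of
\emph{gonality} $k$, which means that $k$ is the least degree of a pencil on
$C$. The spans of the divisors of such a pencil fill a rational normal scroll
$X\supset C$, and the graded Betti numbers satisfy
$$
\beta_{p,p+1}(C)\ \geq\ \beta_{p,p+1}(X)=p\binom{g-k+1}{p+1}.
$$
For a general $k$-gonal curve, equality was once expected for all
$p\geq\lceil\frac{g-1}{2}\rceil$ (see the introduction of \cite{FK}). Farkas and
Kemeny \cite{FK} proved it for the last index $p=g-k$, over $\mathbb C$ and for
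$g\geq 2k-1$. In the middle of the resolution, however, Bopp had found that it
fails.

\begin{mthm}[Bopp \cite{Bopp}]
Suppose that $g$ is odd and at least $13$, or even and at least $28$, and put
$n=\lceil\frac{g-1}{2}\rceil$. Every $5$-gonal canonical curve $C$ of genus $g$
satisfies
$$
\beta_{n,n+1}(C)>\beta_{n,n+1}(X),
$$
where $X$ is the scroll of a $g^1_5$ on $C$.
\end{mthm}

The only earlier proof known to us is Bopp's. It starts from Schreyer's
resolution of $C$ on the scroll \cite{Sch} and its Pfaffian structure
\cite{BE}. It then forms an iterated mapping cone of Eagon--Northcott type
complexes and finds an element in the kernel of a comparison map, using a formula
of Martens and Schreyer. This is done for general curves with balanced
invariants, which fall into ten numerical types. The existence of such curves is
shown by a Bertini argument and, for $g=15$, by computer. Semicontinuity on the
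Hurwitz scheme then gives the statement for all curves.

We replace these steps by one formula. In the notation of Section
\ref{prelim}, the extra syzygy is the Koszul cycle
$$
\sum_{j=1}^4 q_j\,[\ell_j]\wedge
\bigl([tw_1]-t[w_1]\bigr)\wedge\dots\wedge\bigl([tw_{n-2}]-t[w_{n-2}]\bigr).
$$
Here $t$ is the function of degree $5$, the $q_j$ are quadrics through $C$, the
$\ell_j$ are their Jacobian minors, and the $w_i$ are suitable canonical forms.
If the quadrics are very unbalanced, a simpler cycle involving only $q_1$ does
the job. No resolution of $C$ and no deformation of $C$ is needed.

Two ideas are taken from \cite[Section 3]{Bopp}: to use a linear relation among
only four quadrics, and to wedge together the multiples of its coefficients by
the pencil. The dimension count behind the bounds $13$ and $28$ is therefore
also his. The factors $[tw]-t[w]$ are the classical ones underlying the syzygies
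of scrolls and the Green--Lazarsfeld classes \cite[Appendix]{Green}. For another
short nonvanishing proof by explicit cycles, see \cite{EEL}. Our contribution is
the closed formula, the telescoping argument which justifies it, and the
observation that Cramer's rule can replace the structure theory.

Section \ref{prelim} prepares the ingredients of the formula, Section
\ref{proof} proves the theorem, and Section \ref{example} displays the cycle in
genus $13$.

\section{Scrolls, Koszul Cycles and Quadrics}\label{prelim}

We work over an algebraically closed field $\Bbbk$ of any characteristic. Let
$C\subset\PP^{g-1}$ be a smooth irreducible canonical curve of gonality $5$, and
let $t:C\to\PP^1$ be a rational function of degree $5$ with polar divisor $D$. Put
$$
V=H^0(C,\omega_C)\quad\text{and}\quad F=H^0(C,\omega_C(-D))\subset V.
$$
Then $tF\subset V$. Since $C$ has no $g^1_4$, we have $h^0(D)=2$ and
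$\dim F=g-4$.

We use the following standard facts on the scroll $X$ of the pencil (see
\cite[Sections 1 and 2]{Sch}). It is the image of a projective bundle
$\pi:\PPE\to\PP^1$, where $\cE$ is globally generated of rank $4$ and degree
$g-4$. The curve embeds in $\PPE$ with $\pi|_C=t$, and the fibres of $\pi$ are
the linear spans of the fibres of $t$. If $H$ is the hyperplane class and
$R=\pi^{-1}(\infty)$, then
$$
H|_C=K_C,\qquad R|_C=D,\qquad K_\PPE=-4H+(g-6)R .
$$
The coordinate ring of $X$ is $S_X=\bigoplus_{d\geq0} H^0(\PPE,\OO(dH))$. Its
ideal has a linear resolution: $\beta_{i,j}(X)=0$ for $i\geq1$ and $j\neq i+1$.

\begin{notation}
Let $J=I_C/I_X\subset S_X$ be the ideal of $C$. We regard $S_X$ as a subring of
$$
B=\bigoplus_{d\geq 0}H^0(\PPE\setminus R,\OO(dH)),
$$
which is a polynomial ring in four variables over $B_0=\Bbbk[t]$. For $w\in F$,
the form $tw\in V\subset B_1$ is the product of $t$ and $w$ in $B$, because the
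two agree on $C$ and the fibres of $t$ span those of $\pi$.

We write $[v]$ for $v\in V$ viewed in the exterior algebra $\Wedge V$. The Koszul
differential $\partial$ is the $B$-linear antiderivation of
$B\otimes_\Bbbk\Wedge V$ with $\partial[v]=v$. A \emph{cycle} is an element of
its kernel.
\end{notation}

\begin{lemma}\label{reduction}
For $p\geq2$, the cycles in $J_2\otimes\Wedge^{p-1}V$ form a space of dimension
$\beta_{p,p+1}(C)-\beta_{p,p+1}(X)$.
\end{lemma}

\begin{proof}
Compute $\Tor(-,\Bbbk)$ over $\Sym V$ by the Koszul complex. As $J_1=0$, the
space of these cycles is $\Tor_{p-1}(J,\Bbbk)_{p+1}$, and
$\Tor_p(J,\Bbbk)_{p+1}=0$. Since $\beta_{p-1,p+1}(X)=0$, the sequence
$0\to J\to S_X\to S_C\to0$ gives an exact sequence
\[
0\to\Tor_p(S_X,\Bbbk)_{p+1}\to\Tor_p(S_C,\Bbbk)_{p+1}\to
\Tor_{p-1}(J,\Bbbk)_{p+1}\to0. \qedhere
\]
\end{proof}

Cycles with coefficients in $B$ are easy to write down. To obtain coefficients in
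$J$, we will have to keep their degree in $t$ small.

\begin{definition}
For $w\in F$ put $\theta(w)=[tw]-t[w]$. For a subspace $W\subset F$ with basis
$w_1,\dots,w_m$ put
$$
\Theta_W=\theta(w_1)\wedge\dots\wedge\theta(w_m)\ \in\ \Bbbk[t]\otimes\Wedge^mV.
$$
\end{definition}

Each $\theta(w)$ is a cycle, and hence so is $\Theta_W$. As a polynomial in $t$
it has degree $m$ and leading coefficient $\pm[w_1]\wedge\dots\wedge[w_m]$, so it
is not zero. Since $\theta$ is $\Bbbk$-linear, a change of basis only multiplies
$\Theta_W$ by a nonzero constant.

\begin{lemma}\label{telescope}
Let $0\neq\ell\in V$ and $r\geq0$, and suppose that $t^i\ell\in W$ for
$0\leq i<r$. Then $[\ell]\wedge\Theta_W$ is nonzero and has degree at most
$\dim W-r$ in $t$.
\end{lemma}

\begin{proof}
It is nonzero because $\partial([\ell]\wedge\Theta_W)=\ell\,\Theta_W\neq0$. The
forms $\ell,t\ell,\dots,t^{r-1}\ell$ are linearly independent, so we may take
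them as the first $r$ basis vectors of $W$. Repeated use of
$[w]\wedge\theta(w)=[w]\wedge[tw]$ gives
$$
[\ell]\wedge\theta(\ell)\wedge\theta(t\ell)\wedge\dots\wedge\theta(t^{r-1}\ell)
=[\ell]\wedge[t\ell]\wedge\dots\wedge[t^r\ell].
$$
This lies in $\Wedge^{r+1}V$, so it has degree $0$. Each of the other $\dim W-r$
factors has degree $1$.
\end{proof}

Next we look for the quadrics. The map $t$ is separable, as its degree is prime
and $C$ is not rational. A general fibre $\Gamma$ therefore consists of five
distinct points of $\PP^3$. No four of them are coplanar, since by Riemann--Roch
they would move in a $g^1_4$. In suitable coordinates $x_1,\dots,x_4$, the set
$\Gamma$ thus consists of the coordinate points $P_1,\dots,P_4$ and $(1:1:1:1)$.

\begin{lemma}\label{points}
\begin{enumerate}[\upshape i)]
\item The quadrics through $\Gamma$ form a vector space $Q$ of dimension $5$.
\item The differentials of any four independent quadrics in $Q$ span the
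cotangent space of $\PP^3$ at some point of $\Gamma$.
\item No nonzero cubic vanishes doubly at all points of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) $Q$ consists of the forms $\sum_{i<j}\gamma_{ij}x_ix_j$ with
$\sum\gamma_{ij}=0$.

ii) The members of $Q$ singular at $P_i$ are those not involving $x_i$, and they
form a $2$-dimensional subspace $Q_i$. If the differentials of a $4$-dimensional
subspace $U\subset Q$ have rank at most $2$ at $P_i$, then $U\supset Q_i$. This
cannot hold for all $i$, since the quadrics $x_j(x_k-x_l)\in Q_i$, for
$\{i,j,k,l\}=\{1,2,3,4\}$, together span $Q$.

iii) A cubic vanishing doubly at $P_1,\dots,P_4$ has the form
$\sum_i\gamma_i\,x_1x_2x_3x_4/x_i$. At $(1,1,1,1)$ its value is
$\gamma=\sum\gamma_i$ and its partial derivatives are $\gamma-\gamma_i$. These
all vanish only if every $\gamma_i$ is zero.
\end{proof}

\begin{proposition}\label{quadrics}
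There are integers $a_1\geq\dots\geq a_4$ with sum $a\geq\frac85(g-6)$ and
elements $q_1,\dots,q_4\in B_2$, linearly independent over $\Bbbk[t]$, with the
following properties.
\begin{enumerate}[\upshape i)]
\item $t^iq_j\in J_2$ for $0\leq i\leq a_j$.
\item If the four integers $c_j=a-a_j-(g-6)$ are nonnegative, then there are
forms $\ell_j\in H^0(C,\omega_C(-c_jD))\subset V$, not all zero, with
$\sum_{j=1}^4\ell_jq_j=0$ in $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cI$ be the ideal sheaf of $C$ in $\PPE$, and let
$$
\cN=\pi_*\cI(2H)=\ker\bigl(\Sym^2\cE\longrightarrow t_*\omega_C^{2}\bigr).
$$
The source of this map has rank $10$ and degree $5(g-4)$. The target has rank $5$
and degree $\chi(\omega_C^2)-5=3g-8$. By Lemma \ref{points} i) the map is
generically surjective, so its image has rank $5$ and degree at most $3g-8$. Hence
$\cN=\bigoplus_{j=1}^5\OO_{\PP^1}(a_j)$ with $a_1\geq\dots\geq a_5$ and
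$a_1+\dots+a_5\geq 2g-12$. In particular
$a=a_1+\dots+a_4\geq\frac45(2g-12)$. The first four summands give sections
$$
q_j\in H^0(\PPE,\cI(2H-a_jR))\subset B_2
$$
which are independent on a general fibre. They satisfy i), because the polar
divisor of $t$ on $\PPE$ is $R$.

For ii), let $dq_j$ be the image of $q_j$ in $(\cI/\cI^2)(2H-a_jR)$. The conormal
bundle $\cI/\cI^2$ has rank $3$, and by adjunction its determinant is
$\OO_C(-5H+(g-6)R)$. So the minor
$$
\ell_j=(-1)^j\,dq_1\wedge\dots\wedge\widehat{dq_j}\wedge\dots\wedge dq_4
$$
is a section of
$$
\OO_C\bigl(-5H+(g-6)R+6H-(a-a_j)R\bigr)=\omega_C(-c_jD).
$$
As $c_j\geq0$, it is an element of $V$. At a point of a general fibre $\Gamma$,
the conormal space of $C$ is the cotangent space of the fibre of $\pi$. By Lemma
\ref{points} ii), the $\ell_j$ are therefore not all zero.

Cramer's rule for four vectors in a $3$-dimensional space gives
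$\sum\ell_j\,dq_j=0$. In other words, $\sum\ell_jq_j\in B_3$ is a section of
$\cI^2(3H)$ over $\PPE\setminus R$. By Lemma \ref{points} iii) it vanishes on a
general fibre of $\pi$, and so it is zero.
\end{proof}

\begin{remark}
In \cite{Bopp} a relation of the same degrees is read off from one column of the
skew-symmetric $5\times5$ matrix whose Pfaffians define $C$ in $\PPE$ (see
\cite[Section 6]{Sch} and \cite{BE}). The argument above avoids that structure
theorem.
\end{remark}

\section{Proof of the Main Theorem}\label{proof}

Both parities of $g$ are covered by the following statement.

\begin{theorem}\label{main}
Let $C$ be any $5$-gonal canonical curve of genus $g$, and let $X$ be the scroll
of a $g^1_5$ on $C$. Then $\beta_{p,p+1}(C)>\beta_{p,p+1}(X)$ for every integer
$p$ with
$$
\frac{g-1}{2}\ \leq\ p\ \leq\ \frac{8g-14}{15}.
$$
\end{theorem}

For $p=n$ the upper bound reads $n\geq6$ if $g=2n+1$, and $n\geq14$ if $g=2n$.
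These are the conditions $g\geq13$ and $g\geq28$ of the introduction.

\begin{proof}
Put $m=p-2$, and take $a_j$, $a$, $c_j$ and $q_j$ from Proposition
\ref{quadrics}. The bounds on $p$ force $g\geq13$ and $6\leq p\leq g-3$, so that
$m+1\leq\dim F$. They also give $2m\geq g-5$ and $5a\geq 8g-48\geq15m-4$. Since
$a$ is an integer,
\begin{equation}\label{count}
a\geq 3m.
\end{equation}
By Lemma \ref{reduction} it suffices to find a nonzero cycle in
$J_2\otimes\Wedge^{m+1}V$.

If $a_1>m$, choose any subspace $W\subset F$ of dimension $m+1$. Then $\Theta_W$
has degree $m+1\leq a_1$ in $t$, so $q_1\Theta_W$ is such a cycle by Proposition
\ref{quadrics} i).

Otherwise the four integers $r_j=m-a_j$ are nonnegative, and \eqref{count} gives
$$
\sum_{j=1}^4r_j=4m-a\leq m
\qquad\text{and}\qquad
c_j-r_j=a-m-(g-6)\geq 2m-(g-6)>0 .
$$
By the second inequality, Proposition \ref{quadrics} ii) applies, and the forms
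$t^i\ell_j$ with $0\leq i<r_j$ lie in $F$. By the first, some subspace
$W\subset F$ of dimension $m$ contains all of them. Put
$$
z=\sum_{j=1}^4 q_j\,[\ell_j]\wedge\Theta_W .
$$
Then $\partial z=\bigl(\sum_j q_j\ell_j\bigr)\Theta_W=0$. Whenever
$\ell_j\neq0$, Lemma \ref{telescope} shows that $[\ell_j]\wedge\Theta_W$ is
nonzero and has degree at most $m-r_j=a_j$ in $t$. Hence
$z\in J_2\otimes\Wedge^{m+1}V$ by Proposition \ref{quadrics} i). Finally
$z\neq0$, because some $\ell_j$ is nonzero and the $q_j$ are independent over
$\Bbbk[t]$.
\end{proof}

\begin{remark}
For $p=n+c$ with $c\geq0$, the upper bound becomes $g\geq30c+13$ for odd $g$ and
$g\geq30c+28$ for even $g$. So Theorem \ref{main} also contains the extension to
higher syzygies given in \cite[Section 3]{Bopp}.
\end{remark}

\section{An Example in Genus 13}\label{example}

Let $g=13$ and $p=6$, so that $m=4$. Suppose that $a_1=\dots=a_4=3$ and that
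$\ell_1,\dots,\ell_4\in H^0(C,\omega_C(-2D))$ are linearly independent (compare
\cite[Section 4]{Bopp}). Then every $r_j$ equals $1$, so
$W=\langle\ell_1,\dots,\ell_4\rangle$ and
$$
z=\sum_{j=1}^4(-1)^{j-1}q_j\,[\ell_j]\wedge[t\ell_j]\wedge
\bigwedge_{i\neq j}\bigl([t\ell_i]-t[\ell_i]\bigr).
$$
Each summand has three factors of degree $1$ in $t$. After expanding, the
coefficients are, up to sign, the sixteen quadrics
$q_j,tq_j,t^2q_j,t^3q_j\in J_2$. Thus $z$ is a syzygy among these quadrics on
$X$, and it shows that $\beta_{6,7}(C)>\beta_{6,7}(X)=216$.

\end{document}
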